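\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\bb{\mathfrak b}
\renewcommand\gg{\mathfrak g}
\newcommand\hh{\mathfrak h}
\newcommand\uu{\mathfrak u}
\newcommand\zz{\mathfrak z}
\newcommand\kbar{\overline{k}}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\thanks{2020 {\it Mathematics Subject Classification}. 20G15, 14L15, 20E45.}
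\keywords{Anisotropic automorphisms, imperfect fields, centralizers, unipotent classes}

\title{Anisotropic Automorphisms and Non-Smooth Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a field $k$ of characteristic
$p>0$. An automorphism of $G$ is called anisotropic if it stabilizes no
proper parabolic $k$-subgroup. Tits conjectured, and Gille proved, that an
anisotropic automorphism of order $p$ of a split simple group stabilizes a
maximal torus. We show that every anisotropic automorphism stabilizes a
maximal $k$-torus, with no condition on its order, on $G$ or on $k$. We
also determine which automorphisms of the root system come from unipotent
anisotropic automorphisms over separably closed fields. For simple groups
not of type $A$ their order is $p$ or $4$, and order $4$ occurs in type $E_8$.

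The proof uses a structure theorem which is valid in every characteristic:
over an algebraically closed field, the fixed point scheme of any
automorphism of $G$ is smooth modulo its intersection with a suitable
maximal torus. This also yields a normal form for all unipotent elements
of $G(k)$ when $k$ is separably closed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected reductive group over a field $k$ of characteristic
$p>0$. If $k$ is perfect, then each unipotent element of $G(k)$ lies in the
unipotent radical of a parabolic $k$-subgroup, by a theorem of Borel and
Tits \cite{BT}. Over an imperfect field a unipotent element need not lie in
any proper parabolic $k$-subgroup. For instance, if $q>1$ is a power of $p$
and $a\in k\setminus k^p$, then the companion matrix of $x^q-a$ acts
irreducibly on $k^q$, although its image in $\PGL_q(k)$ has order $q$.

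\begin{defn}
\label{def:aniso}
A $k$-automorphism $\sigma$ of $G$ is \emph{anisotropic} if it stabilizes
no proper parabolic $k$-subgroup of $G$. It is \emph{completely reducible
over $k$} if each $\sigma$-stable parabolic $k$-subgroup has a
$\sigma$-stable Levi $k$-subgroup. It is \emph{unipotent} if its order is
a power of $p$.
\end{defn}

We apply the first two terms to elements of $G(k)$ by way of inner
automorphisms. The second is Serre's notion \cite{serre} for a cyclic
group; anisotropic automorphisms satisfy it trivially. Over an imperfect
field, completely reducible elements take over the role of semisimple
elements. Thus anisotropic elements of Levi subgroups, under the name of
primitive elements, are used to organize the geometric side of the trace
formula over function fields \cite[3.3]{LL}.

The problem of describing the anisotropic automorphisms goes back to Tits
\cite{tits}. The companion matrix above is monomial, and Tits constructed
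anisotropic unipotent elements in normalizers of maximal tori in other
types as well. He conjectured that, for a split almost simple group, every
anisotropic automorphism of order $p$ stabilizes a maximal torus. Gille
proved this \cite[Thm.~3]{gille}, using a separate study of triality and a
lifting to characteristic zero. To our knowledge the problem has remained
open for automorphisms of higher order. Our first main result removes all
the restrictions.

\begin{thm}
\label{thm:torus}
Let $\sigma$ be a $k$-automorphism of $G$ which is anisotropic, or more
generally completely reducible over $k$. Then $\sigma$ stabilizes a maximal
torus of $G$ defined over $k$.
\end{thm}

For example, if $G$ has no proper parabolic $k$-subgroup, then every
element of $G(k)$ normalizes a maximal $k$-torus. We make no claim that the
torus can be chosen split when $G$ is split; over a separably closed field
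this is automatic. Theorem \ref{thm:torus} is a counterpart, for imperfect
fields, of the classical theorem that a semisimple automorphism stabilizes
a maximal torus \cite[7.5]{steinberg}.

It is then natural to ask how $\sigma$ can act on the torus. An
automorphism of a root system is called \emph{elliptic} if it fixes no
non-zero vector of the root lattice.

\begin{thm}
\label{thm:list}
Let $k$ be separably closed and let $G$ be simple of adjoint type, with
root system $\Psi$ and root lattice $Q$. Let $\sigma$ be a unipotent
anisotropic automorphism of $G$, and let $w\in\Aut(\Psi)$ be given by its
action on a $\sigma$-stable maximal torus. Then $w$ is elliptic, it has the
same order as $\sigma$, and one of the following holds:
\begin{itemize}
\item[(a)] $w$ has order $p$, and $(\Psi,p)\neq(G_2,3)$;
\item[(b)] $p=2$, $w$ has order $4$, and $\Psi$ is simply laced;
\item[(c)] $\Psi=A_{q-1}$ for a power $q$ of $p$, and $w$ is a Coxeter element.
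\end{itemize}
Conversely, every elliptic $w$ as in {\rm (a)}, {\rm (b)} or {\rm (c)}
arises in this way provided $[k:k^p]\geq p^d$, where $d$ is the least
number of generators of the finite group $Q/(1-w)Q$.
\end{thm}

Case (c) and examples of order $p$ go back to \cite{tits}. Proposition
\ref{prop:criterion} gives a criterion which applies to all isogeny types.

Behind these results lies a question about separability. Write $G^\sigma$
for the fixed point scheme of $\sigma$ and $\gg=\Lie G$. Centralizers in
$G$ are smooth in very good characteristic \cite[Thm.~1.2]{BMRT}, and
Herpel found the exact set of primes for which all centralizers are smooth
\cite{herpel}. For the remaining primes one would like to know how far from
smooth a centralizer can be; see \cite[Thm.~5.1]{cotner} for regular
unipotent elements. Our second main result says that for a single
automorphism the whole failure of smoothness takes place inside a torus.

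\begin{thm}
\label{thm:smooth}
Let $k$ be algebraically closed and let $\sigma$ be any automorphism of
$G$. Then there is a maximal torus $T$ of $G$ such that the scheme
$G^\sigma/(G^\sigma\cap T)$ is smooth. In particular,
$\dim\gg^\sigma\leq\dim G^\sigma+\rank G$.
\end{thm}

From this we obtain a normal form for arbitrary unipotent elements. Let
$\FF$ denote an algebraic closure of $\FF_p$. Recall that a reductive group
over a separably closed field is split, and so comes from a group over $\FF$.

\begin{thm}
\label{thm:normalform}
Let $G$ be defined over $\FF$ and let $T$ be a maximal $\FF$-torus of $G$.
There are representatives $u_1,\ldots,u_n$ of the unipotent classes of
$G(\FF)$ with the following property. For every separably closed field
$k\supseteq\FF$, each unipotent element of $G(k)$ is $G(k)$-conjugate to
$\tau u_i\tau^{-1}$ for some $i$ and some $\tau\in T(\kbar)$ whose image in
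the torus $T/C_T(u_i)$ is $k$-rational.
\end{thm}

The paper is organized as follows. Section \ref{sec:prelims} collects
standard material. In Section \ref{sec:dist} we prove that $G^\sigma$ is
smooth when $G$ is adjoint, $\sigma$ is unipotent and $\gg^\sigma$ consists
of nilpotent elements. Here we rely on a theorem of Lusztig \cite{L3}, whose
proof is by cases and uses a computer for the exceptional groups. Our own
arguments do not depend on the type of $G$ until Lemma \ref{lem:list}.

In Section \ref{sec:cent} we deduce Theorems \ref{thm:smooth} and
\ref{thm:normalform}, and in Section \ref{sec:aniso} we prove Theorem
\ref{thm:torus}. Both sections use an induction in which one passes to the
adjoint group and then to the centralizer of a fixed semisimple element of
the Lie algebra. This device appears in \cite[Prop.~3.39]{BMR} and
\cite[Thm.~4.1]{BMRT}.

Theorem \ref{thm:list} is proved in Section \ref{sec:elliptic}. Section
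\ref{sec:ex} contains examples, two of which mark the limits of the results.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
\label{subsec:notation}
All fields have characteristic $p>0$. We write $k_s\subseteq\kbar$ for a
separable and an algebraic closure of $k$. Group schemes are affine and of
finite type. Centralizers, stabilizers, intersections and quotients are
scheme-theoretic, so that $\Lie G^\sigma=\gg^\sigma$. The identity component
of $H$ is $H^0$. The group $G$ is always connected and reductive, $DG$ is
its derived group and $G_{\rm ad}$ is its adjoint group. If $G$ is adjoint,
then $\Aut(G)$ is a linear algebraic group with identity component $G$. The
character group of a diagonalizable group $A$ is $X(A)$.

An element $x$ of a restricted Lie algebra is \emph{toral} if $x^{[p]}=x$.
We call a restricted Lie algebra $\hh$ over $k$ \emph{nil} if every element
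of $\hh\otimes\kbar$ is nilpotent. A group scheme with nil Lie algebra
contains no non-trivial torus, even over $\kbar$.

We need two sources of reductive subgroups.

\begin{lem}
\label{lem:M}
Let $G$ be adjoint. Let $M=(G^s)^0$ for a semisimple $k$-automorphism
$s\neq1$ of $G$, or let $M=C_G(x)^0$ for a semisimple element $x\neq0$ of
$\gg$. Then $M$ is a smooth reductive $k$-subgroup with $\dim M<\dim G$, and
the centralizer in $G$ of a maximal torus of $M$ is a maximal torus of $G$.
\end{lem}

\begin{proof}
For $s$, see \cite[Thm.~1.8]{DM} and \cite[9.1]{borel}. For $x$, see
\cite[9.1, 11.8, 13.19]{borel}; here $M$ contains a maximal torus $T$ of
$G$ with $x\in\Lie T$. We have $M\neq G$ because the differentials of the
roots of an adjoint group span the dual of $\Lie T$.
\end{proof}

\subsection{Unipotent Subgroups and Anisotropy}
A unipotent $k$-group is \emph{split} if it is an iterated extension of
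copies of $\mathbb G_a$ over $k$. Quotients of split groups are split, as
are the unipotent radicals of parabolic $k$-subgroups. A smooth connected
unipotent $k$-group has a largest split subgroup \cite[Thm.~B.3.4]{CGP},
and a $k$-group scheme has a largest smooth subgroup
\cite[Lem.~C.4.1]{CGP}. Both constructions commute with separable field
extensions.

To a non-trivial split unipotent $k$-subgroup $U$ of $G$, Borel and Tits
attach a parabolic $k$-subgroup $P$ such that $U\subseteq R_u(P)$ and $P$
is stable under all $k$-automorphisms of $G$ which stabilize $U$
\cite[2.5, 3.1]{BT}. This has the following immediate consequence.

\begin{lem}
\label{lem:BT}
A $k$-automorphism $\sigma$ of $G$ is anisotropic if and only if it
stabilizes no non-trivial split unipotent $k$-subgroup. In that case its
restriction to any $\sigma$-stable connected reductive $k$-subgroup is
anisotropic.
\end{lem}

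\begin{lem}
\label{lem:fixedsplit}
Let $k$ be separably closed. If a unipotent automorphism $\sigma$ of $G$
stabilizes a proper parabolic $k$-subgroup $P$, then $G^\sigma$ contains a
non-trivial split unipotent $k$-subgroup.
\end{lem}

\begin{proof}
Let $V$ be the last non-trivial term of the derived series of $R_u(P)$. It
is smooth, connected and normalized by a split maximal torus, so it is a
product of root groups and is split. It is also commutative, $\sigma$-stable
and killed by a power of $p$. If $\sigma$ has order $q$, then
$(\sigma-1)^q\in p\ZZ[\sigma]$, so the endomorphism $\sigma-1$ of $V$ is
nilpotent. The last non-trivial group among the images $(\sigma-1)^j(V)$,
$j\geq0$, is split and is fixed by $\sigma$.
\end{proof}

\subsection{Smoothness of Quotients}

\begin{lem}
\label{lem:quot}
Let $k$ be algebraically closed and let $Z$ be a $k$-group scheme.
\begin{itemize}
\item[(a)] Let $A\subseteq H\subseteq Z$ be subgroups. If $Z/A$ is smooth,
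then so is $Z/H$. If $Z/H$ and $H/A$ are smooth, then so is $Z/A$.
\item[(b)] Let $Z$ act on a scheme $Y$ of finite type, and let $y\in Y(k)$
have stabilizer $Z_y$. If $\dim T_yY\leq\dim Z/Z_y$, then $Z/Z_y$ is smooth.
\end{itemize}
\end{lem}

\begin{proof}
(a). The map $Z/A\to Z/H$ is faithfully flat, and locally for the fppf
topology it is a product with fibre $H/A$.

(b). The orbit map $Z/Z_y\to Y$ is a monomorphism, so it is injective on
tangent spaces. Hence $Z/Z_y$ is smooth at the base point, and therefore
everywhere.
\end{proof}

\subsection{Unipotent Classes}
The next theorem is due to Lusztig \cite{L76} for connected groups; for the
general case see \cite[I.4.1]{spalt} or \cite[Thm.~3.3]{guralnick}.

\begin{thm}
\label{thm:finite}
A smooth linear algebraic group over an algebraically closed field whose
identity component is reductive has finitely many conjugacy classes of
unipotent elements.
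\end{thm}

If the group is defined over $\FF$, then finitely many classes of
$\FF$-points cover its unipotent variety. Thus every unipotent class over
a larger algebraically closed field contains an $\FF$-point.

\section{Distinguished Automorphisms and Separability}
\label{sec:dist}

In this section $k$ is algebraically closed, $G$ is adjoint and $\sigma$ is
a unipotent automorphism of $G$. Let $W$ be the Weyl group, viewed as the
set of relative positions of pairs of Borel subgroups. Let $\ell$ be its
length function, $w_0$ its longest element and $\delta$ the automorphism of
$W$ induced by $\sigma$. We write $\widehat w$ for the canonical lift of
$w\in W$ to the positive braid monoid. One calls $\sigma$
\emph{distinguished} if $G^\sigma$ contains no non-trivial torus.

\begin{thm}[Lusztig]
\label{thm:lusztig}
Suppose that $\sigma$ is distinguished. Then there exist $w\in W$ and a
Borel subgroup $B$ such that
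\begin{itemize}
\item[(a)] $B$ and $\sigma(B)$ are in relative position $w$;
\item[(b)] $\dim G^\sigma=\ell(w)$;
\item[(c)] for some $e\geq1$, the positive braid
$\widehat w\,\widehat{\delta(w)}\cdots\widehat{\delta^{e-1}(w)}$ is
divisible on the left by $\widehat{w_0}$.
\end{itemize}
\end{thm}

Indeed, apply \cite[1.2(a), Thm.~1.3(d), Thm.~1.14]{L3} to the component
$G\sigma$ of $\Aut(G)$. These results give an elliptic $\delta$-conjugacy
class in $W$, each of whose elements $w$ of minimal length satisfies (b),
and satisfies (a) for some $B$. Every elliptic $\delta$-conjugacy class has
an element of minimal length which satisfies (c). This last fact is due to
Geck--Michel, Geck--Kim--Pfeiffer and He; it is stated in this form in
\cite[3.7]{HL}.

The next lemma is an infinitesimal version of the way in which (c) is used
in \cite[Sec.~5]{L1} and \cite{HL}. Put $\bb=\Lie B$ and $\uu=\Lie R_u(B)$,
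and let $\bb^\perp\subseteq\gg^*$ be the annihilator of $\bb$.

\begin{lem}
\label{lem:nofixed}
If $B$ and $w$ satisfy {\rm (a)} and {\rm (c)}, then $\sigma$ fixes no
non-zero element of $\uu$ and no non-zero element of $\bb^\perp$.
\end{lem}

\begin{proof}
We treat both cases at once. For a Borel subgroup $B'$, put
$V(B')=\Lie R_u(B')$ in the first case and $V(B')=(\Lie B')^\perp$ in the
second. For any maximal torus of $B'$, the space $V(B')$ is the sum of the
weight spaces, in $\gg$ or in $\gg^*$, for the roots of $B'$. Hence
$V(B')\cap V(B'')=0$ if $B'$ and $B''$ are opposite.

Suppose that $B_1$ lies on a minimal gallery from $B'$ to $B''$ in the
building of $G$. Then the three groups share a maximal torus, and a root of
both $B'$ and $B''$ is a root of $B_1$. So
\begin{equation}
\label{eqn:convex}
V(B')\cap V(B'')\subseteq V(B_1).
\end{equation}

Let $v\in V(B)$ be fixed by $\sigma$, and let $\mathcal S$ be the set of
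Borel subgroups $B'$ with $v\in V(B')$. Then $\mathcal S$ contains every
$\sigma^i(B)$, and the pair $(\sigma^i(B),\sigma^{i+1}(B))$ is in relative
position $\delta^i(w)$. Join these pairs by minimal galleries for
$0\leq i<e$. By \eqref{eqn:convex} we obtain a gallery in $\mathcal S$ which
starts at $B$, and whose type is a word representing the braid in (c).

Applying a braid relation to this word amounts to replacing a minimal
subgallery by another minimal gallery with the same ends. By
\eqref{eqn:convex} the new gallery is still in $\mathcal S$. By (c),
finitely many such moves lead to a word which begins with a reduced
expression for $w_0$. So $\mathcal S$ contains a Borel subgroup opposite to
$B$, and $v=0$.
\end{proof}

\begin{prop}
\label{prop:nil}
If $\gg^\sigma$ is nil, then $G^\sigma$ is smooth.
\end{prop}

\begin{proof}
The hypothesis implies that $\sigma$ is distinguished. Take $w$ and $B$ as
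in Theorem \ref{thm:lusztig}, and consider the linear map
\[
\varphi\colon\gg/\bb\longrightarrow\gg/(\bb+\sigma\bb)
\]
induced by $1-\sigma$. A linear form on the cokernel of $\varphi$ is a
$\sigma$-fixed element of $\bb^\perp$. So $\varphi$ is surjective by Lemma
\ref{lem:nofixed}, and
\[
\dim\ker\varphi=\dim(\bb+\sigma\bb)-\dim\bb=\ell(w).
\]
Since $\gg^\sigma$ is nil, we have $\gg^\sigma\cap\bb=\gg^\sigma\cap\uu$,
which is zero by Lemma \ref{lem:nofixed}. Thus $\gg^\sigma$ embeds in
$\ker\varphi$, and $\dim\gg^\sigma\leq\ell(w)=\dim G^\sigma$.
\end{proof}

\section{Centralizers and Maximal Tori}
\label{sec:cent}

We now turn to the case in which $\gg^\sigma$ is not nil. The field $k$ is
algebraically closed until the proof of Theorem \ref{thm:normalform}. The
first lemma is the simplest case of the smoothness of schemes of tori in
restricted Lie algebras (cf.\ \cite{FV}).

\begin{lem}
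\label{lem:toralsmooth}
Let $\zz$ be the Lie algebra of a $k$-group scheme. The subscheme $Y$ of
$\zz$ defined by the equation $x^{[p]}=x$ is smooth.
\end{lem}

\begin{proof}
We check the infinitesimal lifting criterion, computing in a faithful
matrix representation. Let $I$ be an ideal of square zero in a commutative
$k$-algebra $R$, and let $x\in\zz\otimes R$ be toral modulo $I$. Then
$\epsilon=x^p-x$ lies in $\zz\otimes I$, commutes with $x$ and satisfies
$\epsilon^p=0$. Hence $(x+\epsilon)^p=x^p=x+\epsilon$.
\end{proof}

\begin{prop}
\label{prop:generic}
Let $G$ be adjoint, let $\sigma$ be a unipotent automorphism of $G$ and put
$Z=G^\sigma$. If $\gg^\sigma$ is not nil, then it contains a toral element
$x\neq0$ such that $Z/C_Z(x)$ is smooth.
\end{prop}

\begin{proof}
Let $Y$ be the scheme of toral elements of $\gg^\sigma$. A high $p$-power
of a non-nilpotent element is non-zero and semisimple, and the restricted
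subalgebra which it generates is spanned by toral elements. So
$Y'=Y\setminus\{0\}$ is non-empty. It is smooth by Lemma
\ref{lem:toralsmooth}, and $Z$ acts on it.

We claim that $Z(k)$ has finitely many orbits on $Y'(k)$. Every toral
element of $\gg$ is conjugate into the Lie algebra of a fixed maximal torus,
which has only finitely many toral elements. So it is enough to consider the
points of $Y'(k)$ of the form $\Ad g(x_0)$, where $g\in G(k)$ and $x_0$ is a
fixed toral element. For such a point, $g^{-1}\sigma g$ is a unipotent
element of the stabilizer of $x_0$ in $\Aut(G)$. This stabilizer has
reductive identity component $C_G(x_0)^0$. By Theorem \ref{thm:finite}, the
elements $g^{-1}\sigma g$ therefore fall into finitely many classes under
$C_G(x_0)(k)$. Suppose that $h^{-1}\sigma h=c^{-1}g^{-1}\sigma gc$ with
$c\in C_G(x_0)(k)$. Then $gch^{-1}$ lies in $Z(k)$ and carries $\Ad h(x_0)$
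to $\Ad g(x_0)$. This proves the claim.

It follows that some $x\in Y'(k)$ has an orbit of dimension $\dim Y'$. As
$Y'$ is smooth, Lemma \ref{lem:quot}(b) shows that $Z/C_Z(x)$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $Z=G^\sigma$. We use induction on $\dim G$.

First we reduce to the adjoint case. Let $\pi\colon G\to G_{\rm ad}$ be the
projection and put $Z'=(G_{\rm ad})^\sigma$. The morphism
$g\mapsto g^{-1}\sigma(g)$ sends $\pi^{-1}(Z')\cap DG$ into the finite
centre of $DG$. So the reduced identity component of $\pi^{-1}(Z')\cap DG$
lies in $Z$, and $\pi(Z(k))$ has finite index in $Z'(k)$. Suppose that $T'$
is a maximal torus of $G_{\rm ad}$ such that $Z'/(Z'\cap T')$ is smooth, and
let $T=\pi^{-1}(T')$. Then $Z$ acts on $Z'/(Z'\cap T')$. The base point has
stabilizer $Z\cap T$ and its orbit has full dimension. Hence $Z/(Z\cap T)$
is smooth by Lemma \ref{lem:quot}(b).

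Now let $G$ be adjoint. If $\sigma$ is unipotent and $\gg^\sigma$ is nil,
then $Z$ is smooth by Proposition \ref{prop:nil}, and any $T$ will do.
Otherwise we find a $\sigma$-stable connected reductive subgroup $M$ of
smaller dimension such that $Z/M^\sigma$ is smooth, as follows.

If $\sigma$ is not unipotent, let $s\neq1$ be its semisimple part in
$\Aut(G)$ and put $M=(G^s)^0$. In a faithful representation of $\Aut(G)$ the
element $s$ is a polynomial in $\sigma$, so $Z\subseteq G^s$ as schemes.
Thus $M^\sigma=Z\cap M$ is open in $Z$, and $Z/M^\sigma$ is \'etale.

If $\sigma$ is unipotent and $\gg^\sigma$ is not nil, take $x$ as in
Proposition \ref{prop:generic} and put $M=C_G(x)^0$. Then $M^\sigma$ is open
in $C_Z(x)$, so $Z/M^\sigma$ is smooth by Lemma \ref{lem:quot}(a).

In both cases Lemma \ref{lem:M} allows us to apply the induction hypothesis
to $M$. It gives a torus $S\subseteq M$ such that $M^\sigma/(Z\cap S)$ is
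smooth. By Lemma \ref{lem:quot}(a), $Z/(Z\cap S)$ is smooth, and hence so is
$Z/(Z\cap T)$ for any maximal torus $T\supseteq S$.

Finally, the differential of $Z\to Z/(Z\cap T)$ at $1$ has kernel contained
in $\Lie T$, and its target has dimension at most $\dim Z$. This gives the
stated inequality.
\end{proof}

\begin{rems}
(i). Lemma \ref{lem:toralsmooth} alone does not yield Proposition
\ref{prop:generic}. Let $Z=\alpha_p\rtimes\mu_p$, with $\mu_p$ acting by
scalars. Then $Z/C_Z(x)\cong\alpha_p$ for every toral $x\neq0$. Here $Z(k)$
is trivial and has infinitely many orbits on the toral elements.

(ii). The finiteness used in Proposition \ref{prop:generic} is a case of
Guralnick's theorem that a conjugacy class meets a reductive subgroup in
finitely many classes \cite[Thm.~1.2]{guralnick}. That theorem fails for
pairs of elements \cite[Thm.~1.5]{BMRT}, so our argument is confined to a
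single automorphism.
\end{rems}

\begin{proof}[Proof of Theorem \ref{thm:normalform}]
By Theorem \ref{thm:smooth} over $\FF$ and the conjugacy of maximal tori, we
can choose the $u_i$ so that $Z_i/A_i$ is smooth, where $Z_i=C_G(u_i)$ and
$A_i=C_T(u_i)$. A unipotent element $u\in G(k)$ is a $k$-point of one of the
classes $G/Z_i$. The morphism $G/A_i\to G/Z_i$ is smooth and surjective, and
$k$ is separably closed. So $u$ lifts to a point $y\in(G/A_i)(k)$. In the
same way, the image of $y$ in $(G/T)(k)$ lifts to some $g\in G(k)$. Then
$g^{-1}y\in(T/A_i)(k)$. If $\tau\in T(\kbar)$ represents this point, we have
$g^{-1}ug=\tau u_i\tau^{-1}$.
\end{proof}

\section{Complete Reducibility and Stable Tori}
\label{sec:aniso}

The field $k$ is again arbitrary. The main step towards Theorem
\ref{thm:torus} is the following.

\begin{prop}
\label{prop:notnil}
Let $G\neq1$ be adjoint and let $\sigma$ be a unipotent anisotropic
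$k$-automorphism of $G$. Then $\sigma$ fixes a non-zero semisimple element
of the $k$-Lie algebra $\gg$.
\end{prop}

\begin{proof}
The field $k$ is infinite. For over a finite field the number of Borel
$k$-subgroups is congruent to $1$ modulo $p$, by the Bruhat decomposition,
and so $\sigma$ would stabilize one of them.

Suppose that $\gg^\sigma$ is nil. By Proposition \ref{prop:nil}, the group
$Z=G^\sigma$ is smooth, and $Z^0$ is unipotent since it contains no
non-trivial torus over $\kbar$. Write $G_{k_s}=(G_0)_{k_s}$ with $G_0$
defined over $\FF$. By the remark after Theorem \ref{thm:finite}, $\sigma$
is $G(\kbar)$-conjugate to an $\FF$-automorphism $\sigma_0$ of $G_0$. The
scheme of elements of $G_{k_s}$ which conjugate $\sigma_0$ to $\sigma$ is a
torsor under $Z_{k_s}$. It is therefore smooth and has a $k_s$-point. Hence
$Z_{k_s}\cong(G_0^{\sigma_0})_{k_s}$.

Since $\FF$ is perfect, it follows that $Z^0$ is split over $k_s$, and so
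over $k$. Moreover $\sigma_0$ stabilizes a Borel subgroup of $G_0$
\cite[7.2]{steinberg}, so $Z^0\neq1$ by Lemma \ref{lem:fixedsplit}. This
contradicts Lemma \ref{lem:BT}.

Thus the non-nilpotent elements form a non-empty open subset of
$\gg^\sigma\otimes\kbar$. As $k$ is infinite, this subset contains a
$k$-rational element $y$. For large $n$ the element $y^{[p^n]}$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $P$ be minimal among the $\sigma$-stable parabolic $k$-subgroups of $G$,
and let $L$ be a $\sigma$-stable Levi $k$-subgroup of $P$. If $\sigma$
stabilized a proper parabolic $k$-subgroup $P'$ of $L$, then $P'R_u(P)$
would contradict the choice of $P$. Since $L$ has maximal rank, we may
replace $G$ by $L$ and assume that $\sigma$ is anisotropic.

We now use induction on $\dim G$. Parabolic $k$-subgroups and maximal
$k$-tori of $G$ correspond bijectively to those of $G_{\rm ad}$, so we may
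assume that $G$ is adjoint and non-trivial. If $\sigma$ is not unipotent,
then for large $n$ the $k$-automorphism $s=\sigma^{p^n}$ is semisimple and
non-trivial, and we put $M=(G^s)^0$. If $\sigma$ is unipotent, we put
$M=C_G(x)^0$, where $x$ is given by Proposition \ref{prop:notnil}.

By Lemma \ref{lem:M}, $M$ is a $\sigma$-stable connected reductive
$k$-subgroup of smaller dimension. The restriction of $\sigma$ to $M$ is
anisotropic by Lemma \ref{lem:BT}. By induction, $\sigma$ stabilizes a
maximal $k$-torus $S$ of $M$. Then $C_G(S)$ is a $\sigma$-stable maximal
$k$-torus of $G$.
\end{proof}

\section{Elliptic Elements and Anisotropy}
\label{sec:elliptic}

Throughout this section $G\neq1$ is a semisimple group over $\FF$, with
maximal torus $T$, character group $X=X(T)$ and root system $\Psi$. We fix a
separably closed field $k\supseteq\FF$. Let $\sigma_0$ be an
$\FF$-automorphism of $G$ which stabilizes $T$ and acts on $X$ by an
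elliptic element $w$ whose order $m$ is a power of $p$. Put
$A=T^{\sigma_0}$, so that
\[
X(A)=X/(1-w)X.
\]
The characteristic polynomial of $w$ is a product of cyclotomic polynomials
$\Phi_{p^i}$ with $i\geq1$. So $\det(1-w)$ is a power of $p$, and $A$ is
infinitesimal. Let $d$ be the least number of generators of $X(A)$.

For $t\in T(k)$ put $\sigma_t=\Int(t)\circ\sigma_0$. Then
\begin{equation}
\label{eqn:order}
\mbox{$\sigma_t$ has order $m$.}
\end{equation}
Indeed, $\sigma_t^m$ acts trivially on $T$, so it is given by a point of the
image of $T$ in $G_{\rm ad}$. This point is fixed by $w$, and hence is
trivial by the argument just given.

\begin{prop}
\label{prop:criterion}
With this notation the following hold.
\begin{itemize}
\item[(a)] If $(1-w)X$ contains a root, then no $\sigma_t$ is anisotropic
over $k$.
\item[(b)] If $(1-w)X$ contains no root and $[k:k^p]\geq p^d$, then some
$\sigma_t$ is anisotropic over $k$.
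\end{itemize}
\end{prop}

\begin{proof}
The group $M=C_G(A)^0$ is smooth and reductive, it contains $T$, and its
root system is $\Psi\cap(1-w)X$; see \cite[A.8.10, A.8.12]{CGP}.

(a). Here $M\neq T$. Choose a $\sigma_0$-stable Borel $\FF$-subgroup $B_0$
of $M$ \cite[7.2]{steinberg}. Since $w$ is elliptic, we can write
$t=\tau\sigma_0(\tau)^{-1}$ with $\tau\in T(\kbar)$, and then
$\sigma_t=\Int(\tau)\sigma_0\Int(\tau)^{-1}$. Every character in $(1-w)X$
takes a value in $k$ at $\tau$. So $\Int(\tau)$ restricts to a
$k$-automorphism of $M$. Hence $\tau R_u(B_0)\tau^{-1}$ is a non-trivial
split unipotent $k$-subgroup, and it is $\sigma_t$-stable. Now apply Lemma
\ref{lem:BT}.

(b). Here $M=T$. Choose a subtorus $S$ of $T$ of dimension $d$ which
contains $A$, and consider the function fields
$K=\FF(S/A)\subseteq E=\FF(S)$. Let $\tau\in S(E)$ be the generic point. The
morphism $s\mapsto s\sigma_0(s)^{-1}$ factors through $S/A$, so
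$t=\tau\sigma_0(\tau)^{-1}$ lies in $T(K)$. The field $K$ is purely
transcendental of degree $d$ over $\FF$. We embed it in $k$ by sending $d$
generators to $p$-independent elements, so that $k/K$ is separable. We show
that the $K$-automorphism
\[
\sigma=\sigma_t=\Int(\tau)\sigma_0\Int(\tau)^{-1}
\]
is anisotropic over $k$. Let $H$ be the identity component of the largest
smooth $K$-subgroup of $(G_K)^\sigma$.

\emph{Step 1: $H_E=\tau(H_0)_E\tau^{-1}$ for a smooth connected
$\FF$-subgroup $H_0$ of $G^{\sigma_0}$ which is normalized by $A$.}
For $s\in S(\FF)$, let $\rho_s$ be the $\FF$-automorphism of $E$ with
$\rho_s(\tau)=s\tau$. It preserves $K$. Base change along $\rho_s$ carries
$\sigma$ to $\Int(s)\sigma\Int(s)^{-1}$, so it carries $H$ to $sHs^{-1}$.
Thus the ideal of $\tau^{-1}H_E\tau$ in $\FF[G]\otimes_\FF E$ is stable
under all the $\rho_s$. The fixed field of these automorphisms is $\FF$, so
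this ideal is defined over $\FF$. This gives $H_0$.

Next, $\Spec E\to\Spec K$ is an $A$-torsor. The two images of $\tau$ over
the ring $E\otimes_KE=E\otimes_\FF\FF[A]$ are $\tau$ and $\tau a$, where $a$
is the universal point of $A$. Since $H$ is defined over $K$, we have
$\tau H_0\tau^{-1}=\tau aH_0a^{-1}\tau^{-1}$ over this ring. Hence $A$
normalizes $H_0$.

\emph{Step 2: $H$ is unipotent.}
The fixed point scheme $H_0^A$ is smooth \cite[A.8.10]{CGP}. It is finite,
because its identity component lies in $T\cap G^{\sigma_0}=A$. So the zero
weight space of $A$ in $\hh_0=\Lie H_0$ vanishes. If $x\in\hh_0$ has weight
$\chi\in X(A)$, then $x^{[p]}$ has weight $p\chi$. As $X(A)$ is a $p$-group,
every weight vector in $\hh_0$ is nilpotent. The weight vectors span $\hh_0$
and, together with $0$, form a set closed under the bracket. By Jacobson's
form of Engel's theorem \cite[II.2, Thm.~1]{jacobson}, applied in a faithful
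representation, $\hh_0$ is nil. So $H_0$ is unipotent, and so is $H$.

\emph{Step 3: $\sigma$ is anisotropic over $K$.}
Suppose that $\sigma$ stabilizes a proper parabolic $K$-subgroup $P$. Let
$\mathcal P$ be the $\FF$-variety of parabolic subgroups of the same type as
$P$, embedded equivariantly in the projective space of a $G$-module. Choose
a basis of $S$-eigenvectors, with weights $\lambda_i\in X(S)$, and let
$f_i\in K$ be homogeneous coordinates of $P$. The point
$y=\tau^{-1}P\tau$ of $\mathcal P(E)$ is fixed by $\sigma_0$ and has
coordinates $\lambda_i(\tau)^{-1}f_i$.

Fix a total order on the group $X(S)$. Sending a non-zero element of
$\FF[S]$ to the least character occurring in it defines a valuation
$\nu\colon E^*\to X(S)$. Its residue field is $\FF$, and
$\nu(K^*)=X(S/A)$. Let $y_0\in\mathcal P(\FF)$ be the specialization of $y$;
it is fixed by $\sigma_0$. Its non-zero coordinates are those for which
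$f_i\neq0$ and $\nu(f_i)-\lambda_i$ is least. The corresponding $\lambda_i$
are congruent modulo $X(S/A)$, so $y_0$ is also fixed by $A$.

The variety $\mathcal P$ is covered by the Weyl group translates of the big
cell. Each translate is $T$-equivariantly isomorphic to a sum of root
spaces. No root is trivial on $A$, so the origin is the only $A$-fixed point
of such a chart. Hence $y_0$ is a $\sigma_0$-stable proper parabolic
subgroup containing $T$. The sum of the roots in its unipotent radical is a
non-zero vector fixed by $w$, which is a contradiction.

\emph{Step 4: $\sigma$ is anisotropic over $k$.}
Otherwise $(G_k)^\sigma$ contains a non-trivial split unipotent subgroup, by
\eqref{eqn:order} and Lemma \ref{lem:fixedsplit}. Since $k/K$ is separable,
this subgroup lies in $H_k$. By Step 2 and separability again, the largest
split $K$-subgroup of $H$ is non-trivial. This contradicts Step 3 and Lemma
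\ref{lem:BT}.
\end{proof}

It remains to make the criterion explicit for the root lattice.

\begin{lem}
\label{lem:list}
Let $\Psi$ be irreducible with root lattice $Q$, and let $w\in\Aut(\Psi)$ be
elliptic of $p$-power order. Then $(1-w)Q$ contains no root if and only if
$w$ is as in Theorem \ref{thm:list}{\rm (a)}, {\rm (b)} or {\rm (c)}.
\end{lem}

\begin{proof}
The short roots are the non-zero vectors of least length in $Q$. For
$x\in Q$ we have $|(1-w)x|^2\geq c|x|^2$, where $c$ is the least value of
$|1-\zeta|^2$ on the eigenvalues $\zeta$ of $w$. If $w$ has order $2$, $3$,
$4$ or $5$, then $c=4$, $c=3$, $c=2$ or $c>1$ respectively. So $(1-w)Q$
contains no root in the following cases: $w$ has order $2$; $w$ has order
$3$ and $\Psi\neq G_2$; $w$ has order $4$ or $5$ and $\Psi$ is simply laced.
We go through the other possibilities, using the usual coordinates $e_i$.

\emph{Type $A_{n-1}$.} If $w$ is not in the Weyl group, then $p=2$ and $-w$
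is a permutation of $2$-power order without the eigenvalue $-1$. So $w=-1$.
If $w$ is in the Weyl group, then it is an $n$-cycle, say
$e_i\mapsto e_{i+1}$, and $n$ is a power of $p$. The homomorphism
$Q\to\ZZ/n\ZZ$ given by $\sum a_ie_i\mapsto\sum ia_i$ vanishes on $(1-w)Q$
and on no root.

\emph{Types $B_n$, $C_n$, $D_n$.} A non-trivial $3$-element of $\Aut(D_4)$
has order $3$. In all other cases we may take $w$ to be a signed
permutation; for $D_4$ this follows from Sylow's theorem. All cycles of $w$
are negative, so $p=2$ and their lengths are powers of $2$. Let
$e_1\mapsto e_2\mapsto\cdots\mapsto e_r\mapsto-e_1$ be a longest cycle, so
that $w$ has order $2r$. In type $B_n$ with $r\geq2$, the vector
$(1-w)e_1=e_1-e_2$ is a root. In type $C_n$ with $r\geq2$, and in type $D_n$
with $r\geq4$, the vector $(1-w)(e_1+e_2)=e_1-w^2e_1$ is a root.

\emph{Type $G_2$.} The order of $w$ is $2$ or $3$. If it is $3$, then $1-w$
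maps short roots to long roots.

\emph{Type $F_4$.} If $p=3$, then $w$ has order $3$. If $p=2$, then we may
take $w$ in the subgroup $W(B_4)$, which has index $3$, and the calculation
for type $B_4$ applies.

\emph{Types $E_6$, $E_7$, $E_8$.} We use Carter's tables \cite{carter}. They
show that the elliptic elements of the Weyl group whose order is a prime
power greater than $5$ form the following classes: $E_6(a_1)$ in $E_6$;
$A_7$ in $E_7$; and $A_8$, $A_7+A_1$ and $D_8(a_3)$ in $E_8$. There is no
such element in the outer coset $-W(E_6)$, since the elements of order $8$
in $W(E_6)$ have the eigenvalue $-1$.

For $E_6(a_1)$ the group $Q/(1-w)Q$ has order $\Phi_9(1)=3$. In a subsystem
of type $A_3$, two of the four vectors $e_i-e_4$, $1\leq i\leq4$, have the
same image in this group, and their difference is a root.

The root lattice of $E_7$ contains the weight $\varpi_4$ of the subsystem
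$A_7$, and that of $E_8$ contains the weight $\varpi_3$ of the subsystem
$A_8$. The Coxeter element $e_i\mapsto e_{i+1}$ of such a subsystem
satisfies $(1-w)\varpi_j=e_1-e_{j+1}$, which is a root. This deals with
$A_7$ and $A_8$. It also deals with $A_7+A_1$, because the factor $A_7$ lies
in the subsystem $E_7$ orthogonal to the factor $A_1$.

Finally, $D_8(a_3)$ is the product of two negative $4$-cycles in $W(D_8)$,
and the calculation for type $D_8$ applies.

Along the way we have seen that an elliptic element of prime order $p\geq5$
is either a Coxeter element of $A_{p-1}$ or has order $5$ in a simply laced
system. So the cases in which $(1-w)Q$ contains no root are exactly (a), (b)
and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By Theorem \ref{thm:torus}, $\sigma$ stabilizes a maximal $k$-torus $T$. It
is split, so we may regard the pair $(G,T)$ as defined over $\FF$. The order
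of $w$ is a power of $p$. If $w$ fixed a non-zero cocharacter, then $\sigma$
would stabilize the associated proper parabolic $k$-subgroup. So $w$ is
elliptic.

Every element of $\Aut(\Psi)$ is induced by an $\FF$-automorphism of
$(G,T)$; let $\sigma_0$ induce $w$. As $G$ is adjoint, $\sigma=\sigma_t$ for
some $t\in T(k)$, and $X=Q$. The first part of the theorem now follows from
\eqref{eqn:order}, Proposition \ref{prop:criterion}(a) and Lemma
\ref{lem:list}. The converse follows from \eqref{eqn:order}, Lemma
\ref{lem:list} and Proposition \ref{prop:criterion}(b).
\end{proof}

\begin{rem}
Theorem \ref{thm:list} determines the elements $w$ which occur over some
separably closed field. We do not claim that the bound $p^d$ is the least
possible, and we do not determine for which individual $t$ the automorphism
$\sigma_t$ is anisotropic.
\end{rem}

\section{Some Examples}
\label{sec:ex}

Our first example shows that anisotropic elements of order greater than $p$
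occur even in simply connected groups.

\begin{exmp}
Let $p=2$ and let $G$ be of type $E_8$. The Weyl group contains an element
$w$ with $w^2=-1$, of Carter type $2D_4(a_1)$. Since $(1-w)(1+w)=2$ and
$\det(1-w)=16$, we have $Q/(1-w)Q\cong(\ZZ/2\ZZ)^4$. So if $k$ is separably
closed and $[k:k^2]\geq16$, then $G(k)$ contains an anisotropic element of
order $4$. By Theorem \ref{thm:list}, there is no anisotropic element of
order $8$, $16$ or $32$ over any separably closed field of characteristic $2$.
\end{exmp}

Theorem \ref{thm:torus} does not extend to two commuting automorphisms.

\begin{exmp}
Let $p=2$, let $a\in k\setminus k^2$ and put $E=k(\sqrt a)$. Multiplication
on the $k$-vector space $E$ embeds the infinite elementary abelian $2$-group
$E^*/k^*$ in $\PGL_2(k)$. A subgroup $\Gamma$ of order $4$ fixes no point of
$\mathbb P^1(k)$, so it lies in no proper parabolic $k$-subgroup. A torus
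has no element of order $2$ in characteristic $2$, and the Weyl group has
order $2$. Hence $\Gamma$ normalizes no maximal torus, even over $\kbar$.
\end{exmp}

Lastly, Proposition \ref{prop:nil} and Theorem \ref{thm:smooth} have no
analogue for elements of the Lie algebra.

\begin{exmp}
Let $p=2$ and $G=\PGL_2$, and let $e,f\in\gg$ be the images of the two
off-diagonal matrix units. The Lie algebra of $C_G(e)$ is spanned by $e$ and
$f$. It is nil, because the square of an off-diagonal $2\times2$ matrix is
scalar. But $C_G(e)$ has dimension $1$, so it is not smooth. Its
intersection with any torus is \'etale, so the quotient by that intersection
is not smooth either.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BMR} M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{A geometric approach to complete reducibility},
Invent. Math. \textbf{161} (2005), 177--218.

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange,
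\emph{Complete reducibility and separability},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4283--4311.

\bibitem{borel} A.~Borel,
\emph{Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BT} A.~Borel, J.~Tits,
\emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes
r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{carter} R.W.~Carter,
\emph{Conjugacy classes in the Weyl group},
Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{CGP} B.~Conrad, O.~Gabber, G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed.,
New Mathematical Monographs 26, Cambridge University Press, 2015.

\bibitem{cotner} S.~Cotner,
\emph{Central isogenies and conjugacy classes in reductive groups},
preprint, arXiv:2607.00088.

\bibitem{DM} F.~Digne, J.~Michel,
\emph{Groupes r\'eductifs non connexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 345--406.

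\bibitem{FV} R.~Farnsteiner, D.~Voigt,
\emph{Schemes of tori and the structure of tame restricted Lie algebras},
J. London Math. Soc. (2) \textbf{63} (2001), 553--570.

\bibitem{gille} P.~Gille,
\emph{Unipotent subgroups of reductive groups in characteristic $p>0$},
Duke Math. J. \textbf{114} (2002), 307--328.

\bibitem{guralnick} R.M.~Guralnick,
\emph{Intersections of conjugacy classes and subgroups of algebraic groups},
Proc. Amer. Math. Soc. \textbf{135} (2007), 689--693.

\bibitem{HL} X.~He, G.~Lusztig,
\emph{A generalization of Steinberg's cross section},
J. Amer. Math. Soc. \textbf{25} (2012), 739--757; arXiv:1103.1769.

\bibitem{herpel} S.~Herpel,
\emph{On the smoothness of centralizers in reductive groups},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3753--3774.

\bibitem{jacobson} N.~Jacobson,
\emph{Lie algebras}, Interscience, 1962.

\bibitem{LL} J.-P.~Labesse, B.~Lemaire,
\emph{La formule des traces tordue pour les corps de fonctions},
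arXiv:2102.02517.

\bibitem{L76} G.~Lusztig,
\emph{On the finiteness of the number of unipotent classes},
Invent. Math. \textbf{34} (1976), 201--213.

\bibitem{L1} G.~Lusztig,
\emph{From conjugacy classes in the Weyl group to unipotent classes},
Represent. Theory \textbf{15} (2011), 494--530.

\bibitem{L3} G.~Lusztig,
\emph{From conjugacy classes in the Weyl group to unipotent classes, III},
Represent. Theory \textbf{16} (2012), 450--488; arXiv:1104.3112.

\bibitem{serre} J-P.~Serre,
\emph{Compl\`ete r\'eductibilit\'e},
S\'eminaire Bourbaki, Exp.~932, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem{spalt} N.~Spaltenstein,
\emph{Classes unipotentes et sous-groupes de Borel},
Lecture Notes in Math. 946, Springer, 1982.

\bibitem{steinberg} R.~Steinberg,
\emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{tits} J.~Tits,
\emph{Unipotent elements and parabolic subgroups of reductive groups.~II},
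in: Algebraic groups, Utrecht 1986, Lecture Notes in Math. 1271,
Springer, 1987, 265--284.

\end{thebibliography}

\end{document}
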